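\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newcommand{\MP}{M_{\rm P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hx}{\hat\xi}
\newcommand{\hl}{\hat\lambda}
\newcommand{\tM}{\widetilde M}
\newcommand{\tP}{\widetilde\Phi}
\newcommand{\rSM}{\rho_{\rm SM}}

\title{Non-linear limits on preheating and gravity assisted baryogenesis in $R^2$-Higgs inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study preheating in $R^2$-Higgs inflation beyond the linear approximation. Linear analyses find that Goldstone bosons reheat the Universe to $5\,(6)\times10^{14}$~GeV for a non-minimal coupling $\xi_H=1\,(10)$. They infer that the operator $(R/\Lambda^2)B_{\mu\nu}\widetilde B^{\mu\nu}$ yields the baryon asymmetry for $\Lambda\simeq2.2\,(2.6)\times10^{-5}\MP$. We use the full classical $SU(2)_L\times U(1)_Y$ field equations in an expanding background, with backreaction and rescattering to all orders. We prove that the energy density supplied to the Higgs, Goldstone and gauge fields through the non-minimal coupling never exceeds $(\xi_H+1/6)^2\MP^4/(\lambda\xi_R^2)$, where $\xi_R/4$ multiplies $R^2$ and $\lambda$ is the Higgs quartic coupling. For $\lambda=10^{-2}$ the temperature is at most $6.8\times10^{13}$ ($2.2\times10^{14}$)~GeV, and the reported energy densities are too large by a factor of at least about $2400\,(47)$. The reported values of $\Lambda$ also violate the Planck limit on non-Gaussianity, which requires $\Lambda\gtrsim2.9\,(3.1)\times10^{-5}\MP$.
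\end{abstract}

\tableofcontents

\section{Introduction}

The Standard Model (SM) does not explain the baryon asymmetry of the Universe, $\eta_B\simeq8.7\times10^{-11}$ per unit entropy. One proposal, gravity assisted baryogenesis~\cite{CEMQ23}, adds the CP-odd operator $(R/\Lambda^2)B_{\mu\nu}\widetilde B^{\mu\nu}$ to $R^2$-Higgs inflation~\cite{Star,Ema,GT18}. The operator amplifies one helicity of the gauge field, and the helicity is converted into baryon number at the electroweak crossover~\cite{KL}. The yield is proportional to the helicity divided by the entropy, so it depends on when the Universe reheats.

Cado, Englert, Modak and Quir\'os~\cite{CEMQ} fixed that time by solving the linearized equations of the scalar and gauge fluctuations. They found that Goldstone bosons complete preheating about three $e$-foldings after inflation for $\xi_H=1$, and about two for $\xi_H=10$. From the resulting temperatures they obtained the windows
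\begin{equation}\label{windows}
2.07\lesssim\frac{\Lambda}{10^{-5}\MP}\lesssim2.30\quad(\xi_H=1),\qquad
2.52\lesssim\frac{\Lambda}{10^{-5}\MP}\lesssim2.76\quad(\xi_H=10).
\end{equation}
Backreaction was left open. The linear approach has since been applied to models with higher-dimensional operators~\cite{R3a,R3b,GMS} and to dark matter production~\cite{SMM}. The last of these works again uses the two benchmarks above, with $\lambda=10^{-2}$.

It has long been known that a self-interaction of the produced field weakens a resonance~\cite{PR}. Backreaction has been studied for non-minimally coupled scalars after $R^2$ inflation~\cite{TMT,FWY}. Reheating in the $R^2$-Higgs model at large $\xi_H$ has been treated analytically and numerically~\cite{He18,BGST,He20a,He20b}, and on the lattice~\cite{BS}. These works follow particular solutions or rely on estimates. We know of no earlier bound that covers the full non-linear gauge-Higgs dynamics at all times.

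In this work we derive such a bound. Apart from the CP-odd operator, the SM fields feel the expansion and the scalaron only through one mass term for the Higgs doublet. The quartic coupling limits the response to this term, and the Friedmann equation limits how fast the term changes. As a result, the SM energy density stays below four times the depth of the Higgs valley on the inflationary plateau. For $\xi_H=1$ and $10$ this excludes the temperatures of Refs.~\cite{CEMQ,SMM}. A value of $5\times10^{14}$~GeV needs $\xi_H\gtrsim55$.

We then show that the windows~\eqref{windows} cannot be restored by a different reheating history, because they generate too much non-Gaussianity. This second step applies the calculation of Barnaby and Peloso~\cite{BP} to the present model. Cado and Quir\'os~\cite{CQ} used the same constraint for pure Higgs inflation.

Section~\ref{sec:action} gives the action in a convenient frame, and Sec.~\ref{sec:dyn} separates the scalaron and SM energies. The bound is proved in Sec.~\ref{sec:prod}. The electromagnetic field is treated in Sec.~\ref{sec:em}, the reheating temperature in Sec.~\ref{sec:reh}, and baryogenesis in Sec.~\ref{sec:bau}. We conclude in Sec.~\ref{sec:sum}. Appendix~\ref{app:q} discusses fermions and quantum fluctuations.

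\section{The action}\label{sec:action}

We set $\MP=2.435\times10^{18}~{\rm GeV}=1$ and use the mostly-plus signature. The Jordan-frame action of Ref.~\cite{CEMQ} is
\begin{equation}\label{SJ}
S=\int d^4x\sqrt{-g_J}\left[\frac{R_J}{2}+\frac{\xi_R}{4}R_J^2+\xi_H|\Phi|^2R_J-|D\Phi|^2-\lambda|\Phi|^4-\frac14F^2-\frac{2R_J}{\Lambda^2}F\widetilde F\right].
\end{equation}
Here $F^2$ and $F\widetilde F$ are summed over the $U(1)_Y$ and $SU(2)_L$ field strengths, with all non-Abelian terms kept. We assume that $\xi_R$, $\lambda$ and
\begin{equation}
\hx\equiv\xi_H+\frac16
\end{equation}
are positive.

It is useful to keep the conformal part of the Higgs coupling with the kinetic term (see e.g.\ Refs.~\cite{GT12,EMV}). We write $\xi_H=\hx-1/6$, replace $R_J^2$ by $2\Psi R_J-\Psi^2$ with an auxiliary field $\Psi$, and define
\begin{equation}
\Theta=1+\xi_R\Psi+2\hx|\Phi|^2 .
\end{equation}
As in Ref.~\cite{CEMQ}, we keep the CP-odd term to first order in $1/\Lambda^2$, so that $R_J$ can be replaced by $\Psi$ in it. We then rescale
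\begin{equation}
g_{\mu\nu}=\Theta\,g_{J\mu\nu},\qquad \tP=\Theta^{-1/2}\Phi,\qquad \sigma=\sqrt{\tfrac32}\ln\Theta,\qquad Y=1-\Theta^{-1}.
\end{equation}
The combination $|D\Phi|^2+R_J|\Phi|^2/6+\lambda|\Phi|^4$ and the gauge kinetic terms are Weyl invariant. Hence
\begin{equation}\label{S}
S=\int d^4x\sqrt{-g}\left[\frac R2-\frac12(\partial\sigma)^2-|D\tP|^2-\frac R6|\tP|^2-\lambda|\tP|^4-\frac{(Y-2\hx|\tP|^2)^2}{4\xi_R}-\frac14F^2-\frac I4F\widetilde F\right],
\end{equation}
with
\begin{equation}\label{I}
I=\frac{8\Psi}{\Lambda^2},\qquad \Psi=\frac{\Theta}{\xi_R}\big(Y-2\hx|\tP|^2\big).
\end{equation}
The Einstein-frame metric is $(1-|\tP|^2/3)\,g_{\mu\nu}$. For the benchmarks below $|\tP|^2\lesssim10^{-6}$, so the two frames practically coincide.

We shall use the constants
\begin{equation}\label{const}
\hl=\lambda+\frac{\hx^2}{\xi_R},\qquad M^2=\frac1{3\xi_R},\qquad \tM^2=\frac{\lambda}{\hl}M^2,\qquad
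\rho_*=\frac{\hx^2}{4\hl\xi_R^2}=\frac34\big(M^2-\tM^2\big).
\end{equation}
At large $\sigma$ the potential in Eq.~\eqref{S} has height $3M^2/4$ at $\tP=0$ and height $3\tM^2/4$ at its minimum in $\tP$. Thus $\rho_*$ is the depth of the Higgs valley.

\section{Inflationary dynamics}\label{sec:dyn}

We work in the approximation used in lattice studies of preheating. The metric is $ds^2=a^2(\tau)(-d\tau^2+d\bm x^2)$, and the expansion is driven by the spatially averaged energy density. The fields $\sigma$, $\tP$ and $F$ are smooth and periodic in space, and may be arbitrarily inhomogeneous. We write $\langle f\rangle$ for the spatial average and $\|f\|=\langle f^2\rangle^{1/2}$. Primes and dots denote derivatives with respect to conformal and cosmic time, and $\N=\ln(a/a_{\rm end})$ counts $e$-foldings from the end of inflation.

In terms of $\chi=a\tP$, the Higgs and gauge fields have the flat-space Lagrangian
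\begin{equation}\label{L}
\mathcal L=|D_\tau\chi|^2-|D_i\chi|^2+\frac12(\bm E^2-\bm B^2)-\hl|\chi|^4+\mu|\chi|^2+I\,\bm E\cdot\bm B,\qquad \mu=\frac{\hx}{\xi_R}\,a^2Y .
\end{equation}
The sign of the last term depends on a choice of orientation and plays no role here. With $\mu_+=\max(\mu,0)$, define
\begin{align}
K&=|D_\tau\chi|^2+|D_i\chi|^2+\frac12(\bm E^2+\bm B^2),\\
V&=\hl|\chi|^4-\mu|\chi|^2+\frac{\mu_+^2}{4\hl}.
\end{align}
The last term of $V$ does not involve $\chi$. It is chosen so that the minimum of $V$ over $\chi$ is zero for every $\mu$.

The CP-odd term in Eq.~\eqref{S} is independent of the metric and does not enter the Friedmann equation. Using $\mu_+^2/(4\hl a^4)=\rho_*Y^2$ for $Y\ge0$, that equation reads
\begin{equation}\label{Fried}
3H^2=\rho_\sigma+\rSM,\qquad \rSM=\frac{\E}{a^4},\qquad \E=\langle K+V\rangle,
\end{equation}
where
\begin{equation}\label{U}
\rho_\sigma=\left\langle\frac{\dot\sigma^2}2+\frac{(\nabla\sigma)^2}{2a^2}+U\right\rangle,\qquad
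U=\begin{cases}\frac34\tM^2Y^2,& Y\ge0,\\[2pt] \frac34M^2Y^2,& Y<0.\end{cases}
\end{equation}
Both terms in Eq.~\eqref{Fried} are non-negative. The density $\rSM$ contains the Higgs condensate, all Higgs, Goldstone and gauge quanta, and their interaction energy. It is gauge invariant and regular where the Higgs field vanishes.

During inflation the Higgs field follows the valley $|\chi|^2=\mu/(2\hl)$, and $\sigma$ rolls in the Starobinsky potential $U$. The curvature term in Eq.~\eqref{S} shifts the valley slightly. This replaces $\hx$ by $\xi_H$ in $\tM$~\cite{DSV}, a relative change below $10^{-4}$ for $\lambda=10^{-2}$. We neglect it in the slow-roll formulae, and the bound of Sec.~\ref{sec:prod} does not use those formulae. Equations~\eqref{I} and~\eqref{U} give
\begin{equation}\label{SR}
\Psi=3\tM^2(\Theta-1),\qquad
\frac{d\Theta}{d\N}\simeq-\sqrt{\tfrac23}\,\Theta\,\frac{U_{,\sigma}}{U}=-\frac43\,\frac{\Theta}{\Theta-1}.
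\end{equation}
The scales seen in the cosmic microwave background (CMB) leave the horizon at $\Theta\simeq80$.

We use the benchmark points (BPs) of Ref.~\cite{CEMQ}, listed in Table~\ref{tab}, and take $\lambda=10^{-2}$ as in Ref.~\cite{SMM}. They all have $\tM\simeq M\simeq1.2\times10^{-5}$. Inflation ends at $\rho_{\rm end}\simeq0.175\,\tM^2$, in agreement with the Hubble rates tabulated in Ref.~\cite{SMM}.

\section{Production of Higgs, Goldstone and gauge bosons}\label{sec:prod}

\subsection{Energy balance}

For any given $a(\tau)$ and $\sigma(\tau,\bm x)$, the fields $\chi$ and $F$ obey the Euler--Lagrange equations of Eq.~\eqref{L}. We may add $-\mu_+^2/(4\hl)$ to $\mathcal L$ without changing these equations. In temporal gauge the canonical energy density is then $K+V$. The term $I\bm E\cdot\bm B$ drops out of it, being linear in the velocities.

By Noether's identity, the time derivative of $K+V$ is a spatial divergence minus the explicit time derivative of the Lagrangian. Averaging over space gives
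\begin{equation}\label{balance}
\E'=-\langle\mu'\Delta\rangle+P,\qquad
\Delta\equiv-\frac{\partial V}{\partial\mu}=|\chi|^2-\frac{\mu_+}{2\hl},\qquad
P=-\big\langle(\partial_\tau I)_\chi\,\bm E\cdot\bm B\big\rangle .
\end{equation}
Here $P$ is the power delivered by the CP-odd operator, and it vanishes as $\Lambda\to\infty$. The gauge couplings do not appear explicitly in Eq.~\eqref{balance}. Gauge interactions and Higgs self-scattering only move energy between the different parts of $\E$.

For $\mu\ge0$ we have $V=\hl\Delta^2$, and for $\mu<0$ we have $V=\hl\Delta^2+|\mu||\chi|^2$. Since $K\ge0$, it follows that
\begin{equation}\label{key}
\hl\,\|\Delta\|^2\le\E .
\end{equation}
The time derivative of $\mu$ is
\begin{equation}\label{mup}
\mu'=\frac{\hx}{\xi_R}\,(a^2)'\,\big[Y+(1-Y)v\big],\qquad v\equiv\frac{\dot\sigma}{\sqrt6\,H}.
\end{equation}
We define
\begin{equation}\label{gamma}
\gamma=\big\|Y+(1-Y)v\big\| .
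\end{equation}
The Cauchy--Schwarz inequality, Eqs.~\eqref{balance}--\eqref{mup} and the relation $\hx/(\xi_R\sqrt{\hl})=2\sqrt{\rho_*}$ now give, in an expanding Universe,
\begin{equation}\label{diff}
\E'\le2b\sqrt\E+P,\qquad b=\gamma\sqrt{\rho_*}\,(a^2)' .
\end{equation}
The source term grows only as the square root of the energy already produced. This is what prevents unlimited exponential growth.

To integrate Eq.~\eqref{diff} from $\tau_0$ to $\tau_1$, let $W(\tau)=\int_{\tau_0}^\tau\max(P,0)\,d\tilde\tau$. For $\epsilon>0$ set
\begin{equation}
G(\tau)=\epsilon+\E(\tau_0)+W(\tau_1)+2\int_{\tau_0}^\tau b\sqrt\E\,d\tilde\tau .
\end{equation}
On $[\tau_0,\tau_1]$ we have $\E\le G$, and so $(\sqrt G)'=b\sqrt{\E/G}\le b$. Integrating, sending $\epsilon\to0$ and renaming $\tau_1$ as $\tau$, we obtain
\begin{equation}\label{integ}
\sqrt{\E(\tau)}\le\sqrt{\E(\tau_0)+W(\tau)}+\sqrt{\rho_*}\int_{\tau_0}^\tau\gamma\,(a^2)'\,d\tilde\tau .
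\end{equation}
No assumption has been made so far about the amplitudes or spectra of the fields.

The coefficient in Eq.~\eqref{diff} is optimal. The solution with $\chi=F=0$ and homogeneous $\sigma$ has $\E=\rho_*a^4Y^2$ for $Y>0$. It saturates the inequality whenever $(a^2Y)'>0$.

\subsection{The scalaron}\label{sec:scal}

It remains to bound $\gamma$. The Friedmann equation gives $\|v\|\le1$, and $Y<1$ by definition. We consider two cases.

\paragraph{(i) Homogeneous scalaron.} Assume $H\le M/2$, which says that the total energy density does not exceed the height of the plateau. The Higgs and gauge fields remain arbitrary. If $Y\ge0$, then $Y+(1-Y)v$ is a convex combination of $1$ and $v$, so $\gamma\le1$. If $Y<0$, Eqs.~\eqref{Fried} and~\eqref{U} give $v^2+M^2Y^2/(4H^2)\le1$, and hence $v^2+Y^2\le1$. Therefore
\begin{equation}
\gamma\le|Y|+|v|+|Y||v|\le\sqrt2+\frac12<2 .
\end{equation}

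\paragraph{(ii) Inhomogeneous scalaron.} Assume $Y\ge-y$ everywhere, for some $y\ge0$. At each point,
\begin{equation}
\big[Y+(1-Y)v\big]^2\le\big[Y^2+(1-Y)^2\big](1+v^2)\le\big[y^2+(1+y)^2\big](1+v^2).
\end{equation}
Averaging gives $\gamma^2\le2[y^2+(1+y)^2]$. For $y=1/3$ this is $34/9$, so again $\gamma<2$. The condition $Y\ge-1/3$ means $\sigma\gtrsim-0.35\,\MP$. It is a mild one, since a region that violates it must hold a potential energy above $M^2/12$, about half of $\rho_{\rm end}$ for the BPs. This case includes rescattering off the scalaron and its fragmentation.

\subsection{Energy density}

Suppose that $\rSM\le4\rho_*$ at $\tau_0$, and that either (i) or (ii) with $y=1/3$ holds afterwards. Insert $\gamma\le2$ in Eq.~\eqref{integ} and use $\sqrt{\E(\tau_0)+W}\le2\sqrt{\rho_*}\,a^2(\tau_0)+\sqrt W$. At all later times,
\begin{equation}\label{mainW}
\sqrt{\rSM}\le2\sqrt{\rho_*}+\frac{\sqrt W}{a^2}.
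\end{equation}
Any larger initial energy only adds a term proportional to $a^{-2}$, which inflation removes.

The last term in Eq.~\eqref{mainW} describes gauge preheating by the CP-odd operator, which is a separate mechanism. For preheating through the non-minimal coupling, $W=0$, we arrive at our main result:
\begin{equation}\label{main}
\boxed{\;\rSM\le4\rho_*=\frac{(\xi_H+1/6)^2}{\hl\,\xi_R^2}\,\MP^4\qquad\text{at all times.}\;}
\end{equation}
It holds for every $\xi_H>-1/6$ and for any values of the gauge couplings. Appendix~\ref{app:q} extends it to quantized SM fields, including fermions, under one stated condition on the vacuum energy.

This also shows where a linear calculation fails. The Higgs condensate is part of $\rSM$, so it never holds more than $4\rho_*$. This is $9\times10^{-7}\rho_{\rm end}$ for BP$b$ and $8\times10^{-5}\rho_{\rm end}$ for BP$c$. The oscillating $W$ and $Z$ masses, and the spikes in the Goldstone frequencies found in Ref.~\cite{CEMQ}, arise from the gauge interactions in $K$. They can only redistribute this energy. The linearized equations omit both the depletion of the condensate and the self-interaction of the produced quanta. They stop being valid at the latest when the fluctuations reach $4\rho_*$.

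\section{Production of the electromagnetic field}\label{sec:em}

While the Higgs field is in the valley, the photon is the only massless electroweak gauge boson. Its mode functions obey
\begin{equation}
u_\pm''+\big(k^2\mp2\xi_A\,aH\,k\big)u_\pm=0,\qquad \xi_A=\frac12\left|\frac{dI}{d\N}\right| ,
\end{equation}
where $+$ labels the amplified helicity. This is the mode equation of Ref.~\cite{CEMQ}. The coupling function $I\propto\Theta-1$ also appears in Refs.~\cite{SS,DSV}. From Eqs.~\eqref{I} and~\eqref{SR},
\begin{equation}\label{xiA}
\xi_A=\frac{16\tM^2}{\Lambda^2}\left[1+O(\Theta^{-1})\right].
\end{equation}
The exponential growth of $I$ with $\sigma$ compensates the exponential flatness of $U$. The instability is therefore already fully active when CMB scales leave the horizon.

The amplified field sources scalaron fluctuations through the term $I_{,\sigma}\bm E\cdot\bm B$, with $|I_{,\sigma}|=2\xi_AH/|\dot\sigma|$. On CMB scales $I_{,\sigma}$ changes by a fraction $4/(3\Theta)\simeq2\%$ per $e$-folding. Higher derivatives of $I$ give terms suppressed by $\delta\sigma/\MP$. To leading order in slow roll, the equations are thus those of a linear coupling at constant $\xi_A$. For that problem Refs.~\cite{BP,BNP} found
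\begin{equation}\label{BP}
P_\zeta=\mathcal P(1+s),\qquad s\simeq7.5\times10^{-5}\,\mathcal P\,\frac{e^{4\pi\xi_A}}{\xi_A^6},\qquad
f_{\rm NL}^{\rm equil}\simeq2.8\times10^{-7}\,\frac{\mathcal P^3}{P_\zeta^2}\,\frac{e^{6\pi\xi_A}}{\xi_A^9},
\end{equation}
where $\mathcal P=H^4/(4\pi^2\dot\sigma^2)$ is the vacuum spectrum. Backreaction on the background is negligible for $\mathcal P^{1/2}<13\,\xi_A^{3/2}e^{-\pi\xi_A}$~\cite{BP}, that is, for $\xi_A\lesssim4.7$.

For the observed $P_\zeta=2.1\times10^{-9}$, Eq.~\eqref{BP} becomes
\begin{equation}\label{fnl}
f_{\rm NL}^{\rm equil}\simeq9\times10^3\left(\frac s{1+s}\right)^{3/2}.
\end{equation}
The Planck result $f_{\rm NL}^{\rm equil}=-26\pm47$~\cite{Planck} then requires $\xi_A\lesssim2.55$ at $95\%$ confidence~\cite{CQ}. A recent evaluation gives $2.5$~\cite{RST}. By Eq.~\eqref{xiA},
\begin{equation}\label{Lam}
\Lambda\gtrsim2.5\,\tM\simeq3\times10^{-5}\MP .
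\end{equation}
Since the scalar amplitude fixes $\tM$, this limit is practically independent of $\xi_H$. Like the windows~\eqref{windows}, it is obtained without the Schwinger current.

\section{Reheating temperature}\label{sec:reh}

We assign a temperature through $\rSM=\kappa T^4$, with $\kappa=\pi^2g_*/30$ and $g_*=106.75$. Equation~\eqref{main} then gives $T\le T_{\max}$, where
\begin{equation}\label{Tmax}
T_{\max}=\left(\frac{4\rho_*}{\kappa}\right)^{1/4}
=6.7\times10^{13}~{\rm GeV}\;\left(\xi_H+\frac16\right)^{1/2}\left(\frac{2.2\times10^9}{\xi_R}\right)^{1/2}\left(\frac{10^{-2}}{\hl}\right)^{1/4}.
\end{equation}
Preheating is complete when $\rSM\ge\rho_\sigma$, which needs $3H^2\le8\rho_*$. With the approximate scaling $3H^2\simeq\rho_{\rm end}e^{-3\N}$ of the oscillating stage, this cannot happen before
\begin{equation}
\N_{\min}\simeq\frac13\ln\frac{\rho_{\rm end}}{8\rho_*}.
\end{equation}
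Table~\ref{tab} compares these limits with the linear results.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c||c|c|c||c|c|c|}
\hline
\multicolumn{3}{|c||}{}&\multicolumn{3}{c||}{Non-linear limits}&\multicolumn{3}{c|}{Linear theory~\cite{CEMQ}}\\
\hline
BP&$\xi_R$&$\xi_H$&$4\rho_*$&$T_{\max}$ [GeV]&$\N_{\min}$&$\rho_{\rm rh}$&$T_{\rm rh}$ [GeV]&$\N_{\rm rh}$\\
\hline
$a$&$2.35\times10^9$&$10^{-3}$&$5.1\times10^{-19}$&$2.7\times10^{13}$&5.7&--&--&--\\
$b$&$2.55\times10^9$&1&$2.1\times10^{-17}$&$6.8\times10^{13}$&4.4&$5\times10^{-14}$&$5\times10^{14}$&3.05\\
$c$&$2.2\times10^9$&10&$2.1\times10^{-15}$&$2.2\times10^{14}$&2.9&$10^{-13}$&$6\times10^{14}$&1.83\\
\hline
\end{tabular}
\caption{Benchmark points and limits on preheating for $\lambda=10^{-2}$. Energy densities are in units of $\MP^4$.}
\label{tab}
\end{table}

The values of $\rho_{\rm rh}$ in Ref.~\cite{CEMQ} were derived from Goldstone equations that do not contain $\Lambda$. They are therefore predictions for $W=0$, to which Eq.~\eqref{main} applies. They exceed the bound by a factor of about $2400$ for BP$b$ and $47$ for BP$c$. Agreement would need $\lambda\lesssim4\times10^{-6}$ and $\lambda\lesssim2\times10^{-4}$, respectively.

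One can also compare at the quoted times $\N_{\rm rh}$. There the SM fields can hold at most about $1\%$ (BP$b$) and $2\%$ (BP$c$) of the total energy.\footnote{For BP$b$, $\rho_{\rm end}e^{-3\N_{\rm rh}}\simeq2\times10^{-15}$ is smaller than the tabulated $\rho_{\rm rh}$. Either value exceeds the bound by more than a factor of 100.} Even the weaker criterion of a $10\%$ energy transfer is not met. By Eq.~\eqref{Tmax}, a temperature of $5\times10^{14}$~GeV requires $\xi_H\gtrsim55$. Our bound thus leaves room for fast preheating at large $\xi_H$, such as that seen on the lattice~\cite{BS}.

Equation~\eqref{Tmax} is a ceiling, and the actual temperature may be much lower. If the resonance stalls, reheating ends by perturbative decay. For $\tM\simeq M$ and small $\sigma$, Eq.~\eqref{S} contains the couplings $\sqrt6\,\hx M^2\sigma|\tP|^2$ and $I=\sqrt{3/2}\,\xi_A\sigma$. Summing over four real scalars and four gauge bosons gives the tree-level width
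\begin{equation}
\Gamma=\left(\frac{3\hx^2}{4\pi}+\frac{3\xi_A^2}{32\pi}\right)M^3,
\end{equation}
whose first term is the usual gravitational decay rate~\cite{GP}. Setting $H=\Gamma$ at the limit~\eqref{Lam} gives the estimates $T_{\rm rh}\simeq4\times10^{10}$~GeV for BP$b$ and $3\times10^{11}$~GeV for BP$c$.

\section{Baryogenesis}\label{sec:bau}

We first test the windows~\eqref{windows}. Through Eq.~\eqref{xiA} they correspond to
\begin{equation}
3.95\lesssim\xi_A\lesssim4.88\quad(\text{BP}b),\qquad 3.18\lesssim\xi_A\lesssim3.82\quad(\text{BP}c)
\end{equation}
on CMB scales. Even at $\xi_A=3.18$, Eq.~\eqref{BP} gives a sourced spectrum about 30 times the observed one. Lowering $\tM$ at fixed $\xi_A$ can restore the amplitude. It leaves $s/(1+s)\simeq0.84$, however, and Eq.~\eqref{fnl} then gives $f_{\rm NL}^{\rm equil}\simeq7\times10^3$. Larger $\xi_A$ is worse, and above $4.7$ the neglect of backreaction is itself inconsistent.

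Both windows are therefore excluded within the approximation in which they were derived. Equation~\eqref{Lam} requires instead
\begin{equation}
\Lambda\gtrsim2.9\times10^{-5}\MP\quad(\text{BP}b),\qquad \Lambda\gtrsim3.1\times10^{-5}\MP\quad(\text{BP}c).
\end{equation}

The bound on the temperature also limits the asymmetry at these larger values of $\Lambda$. We take the conversion at the crossover from Refs.~\cite{KL,CEMQ},
\begin{equation}\label{eta}
\eta_B=C f_{\theta_W}\frac{\mathcal H_Y}{(aT)^3},\qquad
C=\frac{255}{592}\,\frac{g^2+g'^2}{\pi^3\sqrt{10g_*}}\left.\frac{T}{\MP\gamma_{W\rm sph}}\right|_{135~{\rm GeV}}\simeq3.9\times10^{-5}.
\end{equation}
Here $\mathcal H_Y$ is the comoving hypermagnetic helicity, $aT$ is evaluated after reheating, and $f_{\theta_W}\lesssim0.32$ describes the change of the weak angle. The sphaleron coefficient is $\gamma_{W\rm sph}=\exp(-147.7+107.9\,T/130~{\rm GeV})$.

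To estimate the entropy we use the usual two-fluid description, with $W$ neglected. The scalaron is pressureless, the SM is radiation, and $\E$ increases to a final value $\E_f=\kappa(aT)^4$. Energy conservation for the total density $\rho$ reads $d(\rho a^3)/d\N=-\rSM a^3$, and $\rho a^3\to0$ at late times. Hence
\begin{equation}
\rho_{\rm end}a_{\rm end}^3\simeq\int_0^\infty\rSM a^3\,d\N
\le\int_0^\infty\min\!\left(4\rho_*a^3,\frac{\E_f}a\right)\frac{da}a
=\frac43\,\kappa\,T_{\max}(aT)^3 .
\end{equation}
Inserting this in Eq.~\eqref{eta}, we find
\begin{equation}\label{etamax}
\eta_B\lesssim1.0\times10^{-2}\,f_{\theta_W}\,\frac{\tM T_{\max}}{\MP^2}\,\frac{\mathcal H_Y}{(a_{\rm end}\tM)^3}.
\end{equation}
The observed asymmetry thus needs $\mathcal H_Y/(a_{\rm end}\tM)^3\gtrsim80$ for BP$b$ and $\gtrsim24$ for BP$c$, and this helicity must be produced with $\xi_A\lesssim2.55$. If reheating is perturbative, both thresholds rise by about three orders of magnitude. The helicity must also survive magnetic diffusion and the chiral plasma instability~\cite{CEMQ}.

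\section{Summary and Outlook}\label{sec:sum}

We have derived a non-linear bound on preheating in $R^2$-Higgs inflation. The energy density supplied to the Higgs, Goldstone and gauge fields through the non-minimal coupling never exceeds $(\xi_H+1/6)^2\MP^4/(\lambda\xi_R^2)$. The proof uses the classical field equations in a homogeneous metric, together with one of the two conditions on the scalaron in Sec.~\ref{sec:scal}. It needs no information about resonance bands or spectra. The bound rules out the preheating temperatures reported for $\xi_H=1$ and $10$ at $\lambda=10^{-2}$, and replaces them by the limit~\eqref{Tmax} for any $\xi_H>-1/6$. Separately, non-Gaussianity excludes the associated windows for $\Lambda$ and requires $\Lambda\gtrsim2.5\,\tM$.

We have not shown that baryogenesis succeeds at any larger $\Lambda$, nor that it fails for all of them. Deciding this needs the helicity at $\xi_A\lesssim2.55$, which we have not computed. Equation~\eqref{etamax} gives the test it must pass, and it favors large $\xi_H$. We have also not bounded the work $W$ done by the CP-odd operator, or studied the regime of much smaller $\Lambda$ in which the Schwinger current dominates~\cite{CEMQ23}.

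Two extensions are natural. First, a coupling $I(R_J)$ that flattens at large curvature can evade Eq.~\eqref{Lam}. In general $\xi_A\simeq2\tM^2|dI/dR_J|$, and the CMB probes this slope only near $R_J\simeq240\,\tM^2$. Second, the proof of Eq.~\eqref{integ} works for any portal $\mu=a^2f(\sigma)$. For $W=0$, and once the initial energy has redshifted, it gives $\rSM\le\sup\|f+\frac12\,df/d\N\|^2/(4\hl)$. This suggests a direct check of the fast preheating reported with higher-dimensional operators~\cite{R3a,R3b,GMS}.

\appendix
\section{Fermions and quantum fluctuations}\label{app:q}

The only step of Sec.~\ref{sec:prod} that uses the classical form of the energy is Eq.~\eqref{key}. Here we derive its quantum analogue. Take $a$ and a homogeneous $\sigma$ to be classical, and set $I=0$. Quantize the SM fields, with all gauge and Yukawa interactions, in a comoving volume $\mathcal V$. We neglect the trace anomaly, so that the Hamiltonian depends on time only through $\mu$:
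\begin{equation}
\hat H(\mu)=\hat H_0-\mu\int d^3x\,|\chi|^2 .
\end{equation}
Let $e(\mu)$ be its ground-state energy per unit volume. For an arbitrary state, define
\begin{equation}
\E=\frac{\langle\hat H(\mu)\rangle}{\mathcal V}-e(\mu),\qquad \Delta=\langle|\chi|^2\rangle+\frac{de}{d\mu},
\end{equation}
where the brackets now include the quantum expectation value. The vacuum energy $e(\mu)/a^4$ is counted in the scalaron potential. Unitary evolution gives $\E'=-\mu'\Delta$, as in Eq.~\eqref{balance}.

Suppose that there is a constant $\lambda_q>0$ such that
\begin{equation}\label{hyp}
e(\mu+\delta)\ge e(\mu)+\delta\,\frac{de}{d\mu}-\frac{\delta^2}{4\lambda_q}.
\end{equation}
The variational principle for $\hat H(\mu+\delta)$ gives $\E+e(\mu)-\delta\langle|\chi|^2\rangle\ge e(\mu+\delta)$. Together with Eq.~\eqref{hyp}, this implies $\E\ge\delta\,\Delta-\delta^2/(4\lambda_q)$. Choosing $\delta=2\lambda_q\Delta$, we obtain
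\begin{equation}
\lambda_q\Delta^2\le\E .
\end{equation}
Equation~\eqref{integ} then holds in every state, with $\hl$ replaced by $\lambda_q$ in $\rho_*$. So does Eq.~\eqref{main}, provided the corrected scalaron potential still gives $\gamma\le2$. Particle decays, scattering and thermalization are all included.

At tree level $e=-\mu_+^2/(4\hl)$, and Eq.~\eqref{hyp} holds with $\lambda_q=\hl$. We expect loop corrections to replace $\hl$ by the running quartic coupling, as long as that coupling stays positive and large compared with its beta function. We have not proved this, so the quantum statement is conditional on Eq.~\eqref{hyp}.

\end{document}
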